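\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}
\newcommand{\pto}{(x_o,t_o)}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\gm}{\gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bbox}{\vrule height.6em width.6em depth0em}

\title{A Short Proof of the Continuity Criterion for Parabolic
Minimizers of the Total Variation Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

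\begin{document}
\maketitle

\begin{abstract}
DiBenedetto, Gianazza and Klaus characterized the points of continuity
of a bounded parabolic minimizer of the total variation flow by the
decay of its scaled total variation. We derive their theorem, for
minimizers and for DeGiorgi classes, from one differential inequality in
one cylinder. The proof involves no iteration and no expansion of
positivity. It bounds the oscillation in a full neighborhood of the
point, and it requires the decay only along a sequence of radii.
\end{abstract}

\section{Introduction}\label{S:1}

Throughout, $E\subset\rr^N$ is open, $N\ge1$, and $E_T=E\times(0,T)$.
The total variation measure of a function $v\in BV_{\loc}(E)$ is written
$\|Dv\|$. The space $L^1_{\loc}(0,T;BV_{\loc}(E))$ consists of those
$u\in L^1_{\loc}(E_T)$ for which $t\mapsto\|Du(t)\|(U)$ is locally
integrable in $(0,T)$, for each open $U\Subset E$.

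Such a function $u$ is a \emph{local parabolic minimizer} of the total
variation flow if, whenever $U\times(t_1,t_2)\Subset E_T$,
\begin{equation}\label{Eq:1:1}
\int_{t_1}^{t_2}\Big[\|Du(t)\|(U)-\int_Uu\vp_t\,dx\Big]dt
\le\int_{t_1}^{t_2}\|D(u-\vp)(t)\|(U)\,dt
\end{equation}
for all bounded $\vp\in L^1_{\loc}(0,T;BV_{\loc}(E))$ that are compactly
supported in $U\times(t_1,t_2)$ and have $\vp_t\in L^1(E_T)$. The sign
and the class of variations in (\ref{Eq:1:1}) are discussed in
\S~\ref{S:2}. As in \cite{DGK}, we consider minimizers with
\begin{equation}\label{Eq:1:2}
u\in L^\infty_{\loc}(E_T),\qquad u_t\in L^1_{\loc}(E_T).
\end{equation}

\subsection{The Main Result}

Write $B_\rho(x_o)$ for the open ball with center $x_o$ and radius
$\rho$, and put $B_\rho=B_\rho(0)$ and $Q_\rho=B_\rho\times(-\rho,0)$.
The scaled total variation of $u$ at a point $\pto\in E_T$ is
\[
V(\rho)=\frac{\rho}{|Q_\rho|}\int_{t_o-\rho}^{t_o}
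\|Du(t)\|(B_\rho(x_o))\,dt .
\]
We call $u$ continuous at $\pto$ if its essential oscillation over a
neighborhood of $\pto$ in $\rr^{N+1}$ tends to zero as the neighborhood
shrinks to that point.

\begin{theorem}\label{Thm:1:1}
A local parabolic minimizer $u$ satisfying (\ref{Eq:1:2}) is continuous
at $\pto\in E_T$ if and only if
\begin{equation}\label{Eq:1:3}
\limsup_{\rho\searrow0}V(\rho)=0 .
\end{equation}
Moreover, continuity already follows from
$\liminf_{\rho\searrow0}V(\rho)=0$.
\end{theorem}

The equivalence is due to DiBenedetto, Gianazza and Klaus \cite{DGK},
and the stationary form of (\ref{Eq:1:3}) to Hardt and Kinderlehrer
\cite{HK}. In \cite{DGK} sufficiency is obtained from a DeGiorgi
iteration in intrinsic cylinders, a time expansion of positivity, an
alternative, and a discrete isoperimetric inequality. Together these
reduce the oscillation by a fixed factor, and a second iteration, over
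shrinking backward cylinders, concludes. Buffa, Kinnunen and Pacchiano
Camacho \cite{BKP} carried this scheme over to metric measure spaces.
We know of no other proof.

Here all of these steps are replaced by Lemma~\ref{Lm:5:1}. We work in a
cylinder of radius $\rho$ and height $2\ep\rho$, so that after scaling
every level set is small from the outset. The cost is a cutoff function
whose time derivative has size $1/\ep$. We let it increase only at those
times at which the spatial mean of $u$ is below its median $c$. At such
times the Poincar\'e inequality bounds $(u-c)_+$ by the total variation,
and the smallness of $V(\rho)$ absorbs the factor $1/\ep$. No information
is needed at the other times, which is why the estimate extends beyond
$t_o$.

The differential inequality that ends the proof of the lemma is a
classical device \cite[Chapter~2, Lemma~5.1]{LU}. For elliptic
equations, Tilli \cite{Ti} used differential inequalities in place of
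DeGiorgi's iteration in local estimates. The proof of necessity, and the
comparison function in Appendix~\ref{App:A}, are essentially those of
\cite{DGK}. No result of these works is assumed.

\section{Comments on the Notion of Minimizer}\label{S:2}

In \cite[(1.1)]{DGK} the minimizing property is printed with $u+\vp$ in
place of $u-\vp$, and for smooth $\vp\ge0$. What the proof there uses is
the inequality
\[
\|Du(t)\|(E)\le\|D(u+\vp)(t)\|(E)+\int_Eu_t\vp\,dx
\qquad\text{for a.e. }t,
\]
for bounded, compactly supported $BV$ variations of either sign; see
(A.1), (A.2) and, for the sign, (A.4) of that paper. Replacing $\vp$ by
$-\vp$ and integrating in time gives (\ref{Eq:1:1}), so all such
functions are covered by Theorem~\ref{Thm:1:1}. The sign in
(\ref{Eq:1:1}) is the one that corresponds to $u_t=\dvg(Du/|Du|)$;
compare \cite[\S~1]{KS}.

With smooth variations alone the theorem would be false. For $N\ge2$, let
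$u$ be the time-independent characteristic function of
$\bigcup_{j\ge2}B_{4^{-j}}(2^{-j}e_1)$. Since $Du$ is singular,
$\|D(u\pm\vp)\|\ge\|Du\|$ for every smooth $\vp$, while
$\iint u\vp_t\,dxdt=0$. At $x_o=0$ one has $V(\rho)=O(\rho^{N-1})$, and
yet $u$ is discontinuous there. If instead $Du\in L^1_{\loc}(E_T)$, smooth
variations of both signs do suffice, because the variations used below
then lie in $W^{1,1}(E_T)$ and can be mollified.

\section{A Singular Parabolic DeGiorgi Class}\label{S:3}

Let $Q=B\times(a,b)\Subset E_T$, where $B$ is a ball. A \emph{cutoff
function} in $Q$ is a Lipschitz function $\z\ge0$ on $\overline Q$, with
$\z_t\ge0$, that vanishes for $x\in\partial B$ and for $t=a$. For such a
$\z$ put
\[
\cE(w,\z)=\essup_{a<t<b}\int_Bw^2\z\,dx
+\int_a^b\|D(w\z)(t)\|(B)\,dt .
\]
Given $\gm>0$, we say that a locally bounded
$u\in L^1_{\loc}(0,T;BV_{\loc}(E))$ belongs to $\cB(E_T;\gm)$ if
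\begin{equation}\label{Eq:3:1}
\cE(w,\z)\le\gm\iint_Q\big(w|D\z|+w^2\z_t\big)\,dxdt,
\qquad w=(u-k)_\pm,
\end{equation}
for all such $Q$ and $\z$, and all $k\in\rr$. Here
$s_\pm=\max\{\pm s,0\}$. The inequalities (\ref{Eq:3:1}) and the quantity
$V$ are preserved by $u\mapsto-u$ and by the change of variables
$u\mapsto u(x_o+\rho x,t_o+\rho t)$.

It is enough to know (\ref{Eq:3:1}) for smooth cutoff functions. Indeed,
extend a Lipschitz $\z$ by zero for $x\notin B$ and for $t<a$, extend it
constantly in time for $t>b$, mollify it, and use a slightly larger
cylinder. In the limit the right-hand side converges and the left-hand
side is lower semicontinuous. Therefore $\cB(E_T;\gm)$ contains all
locally bounded members of the class $[DG](E_T;\gm)$ of
\cite[\S~3]{DGK}, whose defining inequalities give (\ref{Eq:3:1}) when
$\z$ vanishes initially.

\subsection{The Main Result for DeGiorgi Classes}

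\begin{theorem}\label{Thm:3:1}
The conclusions of Theorem~\ref{Thm:1:1} hold for every
$u\in\cB(E_T;\gm)$.
\end{theorem}

\begin{proposition}\label{Prop:3:1}
Local parabolic minimizers satisfying (\ref{Eq:1:2}) belong to
$\cB(E_T;6)$.
\end{proposition}

These two statements imply Theorem~\ref{Thm:1:1}. We prove the first in
\S\S~\ref{S:4}--\ref{S:6} and the second in Appendix~\ref{App:A}.
Theorem~\ref{Thm:3:1} makes no assumption on $u_t$. In particular it
applies to the bounded solutions of the parabolic $1$-Laplace equation
considered in \cite[\S~4]{DGK}.

Besides (\ref{Eq:3:1}), the proof of Theorem~\ref{Thm:3:1} uses the
Poincar\'e and Sobolev inequalities \cite[Chapter~3]{AFP}: for
$v\in BV(B_1)$ with mean value $\bar v$,
\begin{align}
\|v-\bar v\|_{L^1(B_1)}&\le C(N)\|Dv\|(B_1),\label{Eq:3:2}\\
\|v\|_{L^{N/(N-1)}(B_1)}&\le C(N)\|Dv\|(B_1)
\quad\text{if $v$ has compact support in $B_1$}.\label{Eq:3:3}
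\end{align}
For $N=1$ the exponent in (\ref{Eq:3:3}) is $\infty$.

\section{Proof of the Necessary Condition}\label{S:4}

Translate $\pto$ to the origin. For small $\rho$, let $k$ and $\omega$ be
the essential infimum and the essential oscillation of $u$ in
$Q_{2\rho}$. There $w=(u-k)_+=u-k\le\omega$. The function
\[
\z=\min\Big\{1,\ 2-\frac{|x|}\rho,\ 2+\frac t\rho\Big\}
\]
is a cutoff function in $Q_{2\rho}$. It equals $1$ in $Q_\rho$, and both
$|D\z|$ and $\z_t$ are at most $1/\rho$. Hence (\ref{Eq:3:1}) gives
\[
V(\rho)\le\frac\rho{|Q_\rho|}\,\cE(w,\z)\le2^{N+1}\gm\,(\omega+\omega^2).
\]
If $u$ is continuous at the origin, then $\omega\to0$ as $\rho\to0$, and
(\ref{Eq:1:3}) follows.\hfill\bbox

\section{An Oscillation Lemma}\label{S:5}

\begin{lemma}\label{Lm:5:1}
Let $u\in\cB(E_T;\gm)$ and $M\ge1$, and suppose that $|u|\le M$ in
$B_\rho(x_o)\times(t_o-\rho,t_o+\rho)\Subset E_T$. If
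$V(\rho)\le\ep^{2N+2}$ for some $\ep\in(0,1)$, then
\[
\essosc_{B_{\rho/4}(x_o)\times(t_o-\ep\rho/8,\ t_o+\ep\rho)}u
\le C\ep^{\frac1{4N+7}},
\]
where $C$ depends only on $N$, $\gm$ and $M$.
\end{lemma}

\noindent{\bf Proof: } By scaling, take $\pto=(0,0)$ and $\rho=1$. The
letter $C$ stands for constants depending only on $N$, $\gm$, $M$. Let
$m(t)$ be the mean value of $u(\cdot,t)$ over $B_1$. By (\ref{Eq:3:2}),
\begin{equation}\label{Eq:5:1}
\iint_{Q_1}|u-m(t)|\,dxdt\le C\ep^{2N+2}.
\end{equation}

\smallskip\noindent{\it The cutoff function.}
Let $c\in[-M,M]$ be a median of $m$ in $(-\ep,0)$. That is, each of the
inequalities $m\le c$ and $m\ge c$ holds on a subset of $(-\ep,0)$ of
measure at least $\ep/2$. Put
\[
I=\{t\in(-\ep,0):m(t)\le c\},\qquad
\psi(t)=\frac1{|I|}\int_{-\ep}^t\chi_I(s)\,ds .
\]
Then $0\le\psi\le1$, $\psi(-\ep)=0$, and
$0\le\psi'\le\frac2\ep\chi_I$. Since $\psi=1$ for $t\ge0$, we also have
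$\psi\ge\frac34$ for $t\ge-\ep/8$. In $Q=B_1\times(-\ep,\ep)$ consider
\[
f=\min\{u-c,\ \psi(t)-|x|\},
\]
and for $k>0$ set
\[
w=(u-c-k)_+,\qquad\z=(\psi(t)-|x|-k)_+,\qquad A_k=[f>k]\cap Q .
\]
Thus $\z$ is a cutoff function in $Q$, supported in $|x|\le1-k$, and
\[
(f-k)_+=\min\{w,\z\},\qquad A_k=[w>0]\cap[\z>0].
\]

\smallskip\noindent{\it The energy estimate.}
We have $w\le2M$, $|D\z|\le\chi_{[\z>0]}$ and
$\z_t\le\frac2\ep\chi_I\chi_{[\z>0]}$. Hence (\ref{Eq:3:1}) yields
\[
\cE(w,\z)\le C|A_k|+\frac C\ep J,\qquad\text{where}\quad
J=\iint_{A_k\cap[t\in I]}w\,dxdt .
\]
Clearly $J\le2M|A_k|$. For $t\in I$ one has $w\le|u-m(t)|$, so that also
$J\le C\ep^{2N+2}$, by (\ref{Eq:5:1}). A weighted geometric mean of these
two bounds is $J\le C\ep|A_k|^{\frac{2N+1}{2N+2}}$. Since
$|A_k|\le2|B_1|$, we obtain
\begin{equation}\label{Eq:5:2}
\cE(w,\z)\le C|A_k|^{\frac{2N+1}{2N+2}},
\end{equation}
with $C$ independent of $\ep$ and $k$.

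\smallskip\noindent{\it The differential inequality.}
Let $q=2+\frac3N$. From $(f-k)_+=\min\{w,\z\}$ we get
$(f-k)_+^q\le(w\z)(w^2\z)^{1/N}$. H\"older's inequality in $x$, followed
by (\ref{Eq:3:3}) and (\ref{Eq:5:2}), gives
\begin{align*}
\iint_Q(f-k)_+^q\,dxdt
&\le\int_{-\ep}^{\ep}\|w\z\|_{L^{N/(N-1)}(B_1)}
\Big(\int_{B_1}w^2\z\,dx\Big)^{\frac1N}dt\\
&\le C\,\cE(w,\z)^{\frac{N+1}N}\le C|A_k|^{\frac{2N+1}{2N}} .
\end{align*}
Introduce, for $k\ge0$, the Lipschitz function
\[
g(k)=\iint_Q(f-k)_+\,dxdt=\int_k^\infty|A_s|\,ds .
\]
By H\"older's inequality again, for $k>0$,
\[
g(k)\le C|A_k|^{\frac{2N+1}{2Nq}+1-\frac1q}=C|A_k|^{\frac{4N+7}{4N+6}} .
\]
With $\kappa=\frac1{4N+7}$, this says that $g^{1-\kappa}\le-Cg'$ a.e.
Now $g$ is positive on $[0,k_*)$, where $k_*=\essup_Qf_+$, and so
$(g^\kappa)'\le-1/C$ a.e.\ in that interval. Integrating, and using
$f\le1$, we find
\begin{equation}\label{Eq:5:3}
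\essup_Qf_+\le Cg(0)^\kappa\le C|Q|^\kappa\le C\ep^\kappa .
\end{equation}

In $Q'=B_{1/4}\times(-\ep/8,\ep)$ we have $\psi(t)-|x|\ge\frac12$ and
$u-c\le2M$, whence $u-c\le4Mf_+$. By (\ref{Eq:5:3}),
$u\le c+C\ep^\kappa$ a.e.\ in $Q'$. Since $-c$ is a median of $-m$, the
same estimate for $-u$ reads $u\ge c-C\ep^\kappa$ a.e.\ in
$Q'$.\hfill\bbox

\section{Proof of the Sufficient Condition}\label{S:6}

Assume that $\liminf_{\rho\searrow0}V(\rho)=0$. Fix $\rho_o>0$ and
$M\ge1$ such that $|u|\le M$ in
$B_{\rho_o}(x_o)\times(t_o-\rho_o,t_o+\rho_o)\Subset E_T$. For each
$\ep\in(0,1)$ there is $\rho<\rho_o$ with $V(\rho)\le\ep^{2N+2}$.
Lemma~\ref{Lm:5:1} then provides an open neighborhood of $\pto$ in which
the essential oscillation of $u$ is at most $C\ep^{1/(4N+7)}$, with $C$
independent of $\ep$. Hence $u$ is continuous at $\pto$, and
Theorem~\ref{Thm:3:1} is proved.\hfill\bbox

\appendix
\section{Appendix: Proof of Proposition~\ref{Prop:3:1}}\label{App:A}

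We use two standard facts about $v\in BV(U)$ \cite[Chapter~3]{AFP}. The
first is the product rule $D(\eta v)=\eta Dv+vD\eta\,dx$, for bounded
Lipschitz $\eta$. The second, a consequence of the coarea formula, is
\[
\|Dv\|(U)=\|D\min\{v,k\}\|(U)+\|D(v-k)_+\|(U).
\]

Since $-u$ is also a minimizer, it suffices to treat $w=(u-k)_+$. Let
$\eta$ be Lipschitz, with $0\le\eta\le1$ and with compact support in
$U\times(t_1,t_2)\Subset E_T$. Because
$u-\eta w=\min\{u,k\}+(1-\eta)w$, the two facts above give, for a.e.\ $t$,
\begin{align*}
\|D(u-\eta w)\|(U)
&\le\|Du\|(U)-\int_U\eta\,d\|Dw\|+\int_Uw|D\eta|\,dx\\
&\le\|Du\|(U)-\|D(\eta w)\|(U)+2\int_Uw|D\eta|\,dx .
\end{align*}
By (\ref{Eq:1:2}), $\vp=\eta w$ is admissible in (\ref{Eq:1:1}), and
$u_tw=\frac12(w^2)_t$. Therefore
\[
\iint u\vp_t\,dxdt=-\iint u_tw\eta\,dxdt=\frac12\iint w^2\eta_t\,dxdt ,
\]
and (\ref{Eq:1:1}) implies
\begin{equation}\label{Eq:A:1}
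\int_{t_1}^{t_2}\|D(\eta w)\|(U)\,dt
\le\iint\Big(2w|D\eta|+\frac12w^2\eta_t\Big)dxdt .
\end{equation}

Now let $\z$ be a cutoff function in $Q=B\times(a,b)\Subset E_T$. Both
sides of (\ref{Eq:3:1}) are homogeneous of degree one in $\z$, so we may
assume $\z\le1$. For $a<\tau-h<\tau<b$, apply (\ref{Eq:A:1}) to
$\eta=\z\min\{1,(\tau-t)_+/h\}$, extended by zero outside $Q$. This gives
\[
\frac1{2h}\int_{\tau-h}^\tau\int_Bw^2\z\,dxdt
+\int_a^{\tau-h}\|D(w\z)\|(B)\,dt\le R,
\]
where $R=\iint_Q\big(2w|D\z|+\frac12w^2\z_t\big)dxdt$. Letting $h\to0$,
we see that the first term of $\cE(w,\z)$ is at most $2R$, and the second
is at most $R$. Hence (\ref{Eq:3:1}) holds with $\gm=6$.\hfill\bbox

\begin{thebibliography}{9}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of
Bounded Variation and Free Discontinuity Problems}, Clarendon Press,
Oxford, 2000.

\bibitem{BKP} V.~Buffa, J.~Kinnunen and C.~Pacchiano Camacho, Variational
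solutions to the total variation flow on metric measure spaces,
\emph{Nonlinear Anal.} {\bf 220} (2022), 112859.

\bibitem{DGK} E.~DiBenedetto, U.~Gianazza and C.~Klaus, A necessary and
sufficient condition for the continuity of local minima of parabolic
variational integrals with linear growth, \emph{Adv. Calc. Var.}
{\bf 10} (2017), 209--221. Section and formula numbers refer to
arXiv:1503.07928.

\bibitem{HK} R.~Hardt and D.~Kinderlehrer, Variational principles with
linear growth, in \emph{Partial Differential Equations and the Calculus
of Variations, Vol.~II}, Birkh\"auser, Boston, 1989, 633--659.

\bibitem{KS} J.~Kinnunen and C.~Scheven, On the definition of solution to
the total variation flow, arXiv:2106.05711.

\bibitem{LU} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and
Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{Ti} P.~Tilli, Remarks on the H\"older continuity of solutions to
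elliptic equations in divergence form, \emph{Calc. Var. Partial
Differential Equations} {\bf 25} (2006), 395--401.

\end{thebibliography}
\end{document}
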